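\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lemma}[pro]{Lemma}
\newtheorem{theorem}[pro]{Theorem}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[pro]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\bchi}{{\bar\chi}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[A Bogomolov inequality in all dimensions]{A Bogomolov Inequality for K\"ahler and Sasaki Manifolds over Aspherical Spaces}
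\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact K\"ahler manifold of dimension $n$ which carries a holomorphic one-form with finitely many zeros. We prove that $\vol(K_X)\le n^n(-1)^n\chi(X)$. For $n=2$ this is Bogomolov's inequality, and in every dimension the constant is optimal up to a factor $n$. We then bound the volume by the Euler characteristic for every compact complex manifold which is finite over a locally homogeneous aspherical K\"ahler manifold modeled on $\CC^k\times D$. The constant depends only on $n$ and on the dimension of the bounded symmetric domain $D$. Consequently, such manifolds of general type with bounded Euler characteristic form finitely many deformation families. We give applications to aspherical K\"ahler manifolds and to Sasaki immersions.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a compact connected complex manifold of dimension $n\ge 1$. Its \emph{canonical volume} and its \emph{signed Euler characteristic} are
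\[
\vol(K_X)=\limsup_{m\to\infty}\frac{n!\,h^0(X,mK_X)}{m^n},\qquad
\bchi(X)=(-1)^n\chi(X)=c_n(\Omega^1_X).
\]
The manifold $X$ is \emph{of general type} if $\vol(K_X)>0$.

In their study of locally homogeneous aspherical Sasaki manifolds, Baues and Kamishima \cite{BK} are led to circle bundles over compact K\"ahler manifolds
\begin{equation}\label{eq:model}
Y=\Gamma\,\backslash\,(\CC^k\times D).
\end{equation}
Here $D$ is a bounded symmetric domain, possibly a point, and $\Gamma$ is a discrete group of holomorphic isometries acting freely. On these spaces the topology determines the volume. If $k>0$, both $\vol(K_Y)$ and $\bchi(Y)$ vanish. If $k=0$, their ratio is a positive constant depending only on $D$, by Hirzebruch's proportionality theorem \cite{Hi}.

We ask what remains of this relation without homogeneity. For minimal surfaces of general type the answer is the inequality $c_1^2\le 4c_2$ of Bogomolov \cite{Bo}, sharpened to $c_1^2\le 3c_2$ by Miyaoka and Yau \cite{Mi,Ya}. In higher dimensions the Miyaoka--Yau inequality concerns $c_2$, and gives no information on the Euler characteristic. For the latter, attention has centered on the sign, which the Hopf conjecture predicts for aspherical manifolds; see \cite{Gr,CX,JZ,DW}. In this paper we bound $\bchi(X)$ from below by a multiple of the volume.

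\subsection{Holomorphic one-forms}
Our basic result holds in every dimension and requires no curvature assumption.

\begin{introthm}\label{thm:forms}
Let $X$ be a compact K\"ahler manifold of dimension $n$ which carries a holomorphic one-form with finitely many zeros. Then
\begin{equation}\label{eq:main}
\vol(K_X)\ \le\ n^n\,\bchi(X).
\end{equation}
More generally, let $X$ be projective, $\Delta$ a simple normal crossing divisor and $P$ a nef line bundle. If a section of\/ $\Omega^1_X(\log\Delta)\otimes P$ has finitely many zeros, then
\begin{equation}\label{eq:twisted}
\vol(K_X+\Delta)\ \le\ n^n\,c_n\big(\Omega^1_X(\log\Delta)\otimes P\big).
\end{equation}
\end{introthm}

For $n=1$ and positive genus \eqref{eq:main} is an equality, and for $n=2$ it is Bogomolov's inequality. There are ball quotients in every dimension which satisfy the hypothesis and have $\vol/\bchi=(n+1)^{n-1}$. So the constant cannot be lowered by more than a factor $n$ (Section \ref{sec:ball}).

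\begin{remark}
Popa and Schnell \cite{PS} proved that a holomorphic one-form on a manifold of general type has a zero. The case of ample $K_X$ is due to Zhang \cite{Zh}, a logarithmic version to Wei \cite{We}, and a proof by classical Hodge theory to Villadsen \cite{Vi}. Theorem \ref{thm:forms} says how many zeros there are: at least $\vol(K_X)/n^n$, counted with multiplicity. To our knowledge this is new for $n\ge3$. For threefolds, a bound of the volume by Betti numbers is given in \cite{CT}.
\end{remark}

\subsection{Manifolds over locally homogeneous aspherical spaces}
A space of the form \eqref{eq:model} may have no holomorphic one-forms, even on finite covers. The twist $P$ in \eqref{eq:twisted} lets us use automorphic forms instead.

\begin{introthm}\label{thm:finite}
Let $X$ be a compact complex manifold of dimension $n$, and let $f:X\to Y$ be a holomorphic map with finite fibers. Suppose that $Y$ is either
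\begin{enumerate}
\item[(a)] a compact quotient of\/ $\CC^k\times D$ as in \eqref{eq:model}, or
\item[(b)] a product $T\times(Q\backslash D)$, where $T$ is a complex torus and $Q\le\Aut(D)$ is any torsion-free discrete subgroup.
\end{enumerate}
Put $N=\dim D$. Then
\[
\vol(K_X)\ \le\ C(n,N)\,\bchi(X),
\]
where $C(n,N)>0$ depends only on $n$ and $N$, and $C(n,0)=n^n$.
\end{introthm}

The theorem covers all compact complex submanifolds and all smooth ramified coverings of the compact manifolds \eqref{eq:model}. The constant does not depend on $k$, on the group, or on the degree of $f$.

\begin{introcor}\label{cor:finite}
For manifolds $X$ as in Theorem \ref{thm:finite} the following hold:
\begin{enumerate}
\item If $X$ is of general type, then $(-1)^n\chi(X)>0$.
\item Fix $n$, $N$ and $b$. Those $X$ which are of general type and satisfy $|\chi(X)|\le b$ form finitely many deformation families. In particular, they have finitely many diffeomorphism types.
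\item If $f$ is an immersion, then $\bchi(X)\le K_X^n\le C(n,N)\,\bchi(X)$.
\end{enumerate}
\end{introcor}

\begin{remark}
Part (1) follows from \cite{PS} when $D$ is a point, and from Gromov's theorem \cite{Gr} when there is no flat factor. The first inequality in (3) is contained in \cite{DPS}; see \cite{Li} for refinements. Lower bounds for Euler characteristics in terms of Hodge bundles go back to Eyssidieux \cite{Ey}, and bounds for perverse sheaves on ball quotients are given in \cite{AM}. Theorem \ref{thm:finite} concerns the intrinsic volume of $X$, which is in general much larger than its degree in $Y$.
\end{remark}

\subsection{Aspherical K\"ahler and Sasaki manifolds}
We say that a torsion-free group $\Gamma$ has \emph{property} (H) if every $\gamma\ne1$ has a power which lies in a finite index subgroup $\Gamma'$ and is non-zero in $H_1(\Gamma',\QQ)$. Torsion-free groups which are virtually RFRS in the sense of Agol \cite{Ag} have this property. Examples are subgroups of right-angled Artin groups and of products of surface groups.

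\begin{introcor}\label{cor:aspherical}
Let $X$ be a compact aspherical K\"ahler manifold of dimension $n$ whose fundamental group has property {\rm(H)}. Then $\vol(K_X)\le n^n\,\bchi(X)$. For fixed $n$, the manifolds of general type in this class with bounded Euler characteristic form finitely many deformation families.
\end{introcor}

Next let $M$ be a compact Sasaki manifold of dimension $2n+1$ with contact form $\vartheta$. Let $c_j^B$ be the basic Chern forms of its transverse holomorphic cotangent bundle, and put
\[
v(M)=\int_M\vartheta\wedge(c_1^B)^n,\qquad \bchi_B(M)=\int_M\vartheta\wedge c_n^B .
\]
A \emph{Sasaki immersion} is an immersion which preserves the contact forms, the Reeb fields and the $CR$-structures \cite[\S2.3]{BK}.

\begin{introcor}\label{cor:sasaki}
Suppose that $M$ admits a Sasaki immersion into a compact locally homogeneous aspherical Sasaki manifold whose universal cover has K\"ahler quotient $\CC^k\times D$. Then
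\[
\bchi_B(M)\ \le\ v(M)\ \le\ C(n,\dim D)\,\bchi_B(M).
\]
For immersions into Heisenberg manifolds the constant is $n^n$.
\end{introcor}

These results suggest that $\vol(K_X)\le (n+1)^{n-1}\bchi(X)$ for every compact aspherical K\"ahler manifold. We do not prove this. Both the sharp constant and the case of arbitrary fundamental groups are left open.

\medskip
\noindent\emph{The paper is organized as follows.}
Section \ref{sec:prelim} collects a vanishing theorem and some facts on finite maps. In Section \ref{sec:zeros} we show that pluricanonical forms cannot vanish to high order along the zeros of a one-form, and deduce Theorem \ref{thm:forms}. In Section \ref{sec:hodge} we estimate mixed Chern numbers by the Euler characteristic, using high tensor powers of a variation of Hodge structure. The two results are combined in Section \ref{sec:finite} to prove Theorem \ref{thm:finite} and Corollary \ref{cor:finite}. Corollaries \ref{cor:aspherical} and \ref{cor:sasaki} are proved in Section \ref{sec:aspherical}. Section \ref{sec:examples} contains examples.

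\section{Preliminaries}\label{sec:prelim}

All manifolds are connected. The volume of a line bundle $L$ is defined as for $K_X$, and $L$ is \emph{big} if $\vol(L)>0$. A compact K\"ahler manifold with a big line bundle is projective. A nef line bundle on a compact K\"ahler manifold has $\vol(L)=L^n$ \cite{Bou}. Both $\vol(K_X)$ and $\bchi(X)$ are multiplied by the degree under finite unramified coverings. We may therefore pass to such coverings when proving our inequalities. See \cite{La} for volumes and big divisors.

\subsection{Logarithmic vanishing}
We use the following form of the Akizuki--Nakano theorem. It is the main theorem of \cite{AMPW} and extends results of Esnault and Viehweg \cite[\S6]{EV}.

\begin{theorem}\label{thm:vanishing}
Let $Z$ be a projective manifold of dimension $n$ and $\Sigma$ a reduced simple normal crossing divisor. Let $F$ be a $\QQ$-divisor supported on $\Sigma$ with coefficients in $[0,1)$, and let $L$ be a line bundle such that $L-F$ is ample. Then
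\[
H^q\big(Z,\Omega^p_Z(\log\Sigma)\otimes L^{-1}\big)=0\qquad\text{for } p+q<n .
\]
\end{theorem}

\subsection{Maps with finite fibers}
In the next two standard lemmas, $X$ is a compact complex manifold and $f:X\to Y$ is a holomorphic map with finite fibers to a complex manifold.

\begin{lemma}\label{lem:kahler}
If $\omega_Y$ is a K\"ahler form on $Y$, then $f^*\omega_Y+i\partial\bar\partial\varphi$ is a K\"ahler form for some smooth function $\varphi$ on $X$.
\end{lemma}

\begin{proof}
Cover $f(X)$ by finitely many open sets $U_j$ such that $f^{-1}(U_j)$ lies in a disjoint union of coordinate balls. Then $f^{-1}(U_j)$ carries a strictly plurisubharmonic function $\psi_j$. Choose smooth $\rho_j\ge0$ with compact support in $U_j$ and $\sum\rho_j>0$ on $f(X)$. Put $\varphi_0=\sum(\rho_j\circ f)\psi_j$.

On $\ker df$ the Levi form of $\varphi_0$ equals $\sum(\rho_j\circ f)\,i\partial\bar\partial\psi_j$, which is positive. The form $f^*\omega_Y$ is semipositive, and positive off $\ker df$. By compactness of the unit tangent bundle, $\varphi=\varepsilon\varphi_0$ works for small $\varepsilon>0$.
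\end{proof}

\begin{lemma}\label{lem:isolated}
Let $P$ be a line bundle on $Y$. Let $\mathcal V$ be a finite-dimensional space of sections of\/ $\Omega^1_Y\otimes P$ which generates this bundle at every point of $f(X)$. Then, for almost every $\beta\in\mathcal V$, the section $f^*\beta$ of\/ $\Omega^1_X\otimes f^*P$ has finitely many zeros.
\end{lemma}

\begin{proof}
Partition $X$ into finitely many connected locally closed complex submanifolds $S$, on each of which $df:TX\to TY$ has constant rank $r_S$. Since $f|_S$ has finite fibers, it is an immersion at some point. Hence $\dim S\le r_S$.

For $x\in S$, the condition $(f^*\beta)(x)=0$ defines a subspace of codimension $r_S$ in $\mathcal V$. So
\[
I_S=\{(x,\beta)\in S\times\mathcal V\mid (f^*\beta)(x)=0\}
\]
is a manifold of dimension at most $\dim\mathcal V$. By Sard's theorem, almost every $\beta$ has a discrete preimage in each $I_S$. The zero set of $f^*\beta$ is then a countable compact analytic set, and hence finite.
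\end{proof}

\subsection{Compact quotients of $\CC^k\times D$}
The following lemma reduces case (a) of Theorem \ref{thm:finite} to case (b).

\begin{lemma}\label{lem:reduce}
A compact manifold $Y$ as in \eqref{eq:model} has a finite covering $Y'$ which admits a holomorphic immersion into $T\times(Q\backslash D)$, for a complex torus $T$ and a torsion-free discrete group $Q\le\Aut(D)$.
\end{lemma}

\begin{proof}
We may assume $\Gamma\le(\CC^k\rtimes{\rm U}(k))\times\Aut(D)^0$. Then $\Gamma$ meets the first factor in a uniform lattice, and projects to a uniform lattice in the second; see \cite[\S6.2]{BK} and the references there. By Bieberbach's theorem, $\Gamma\cap\CC^k$ is a lattice in $\CC^k$. It is normal in $\Gamma$, so the image of $\Gamma$ in ${\rm U}(k)$ is finite.

By Selberg's lemma, some finite index subgroup $\Gamma'$ acts on $\CC^k$ by translations and has torsion-free image $Q$ in $\Aut(D)$. The forms $dz_1,\dots,dz_k$ descend to $Y'=\Gamma'\backslash(\CC^k\times D)$, so they are pulled back from the Albanese torus $T$ of $Y'$. The map $Y'\to T\times(Q\backslash D)$ is therefore an immersion.
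\end{proof}

\begin{remark}
Throughout, the product form $\CC^k\times D$ is a hypothesis. It does not follow from the existence of a transitive unimodular group, as stated in \cite[Proposition 5.1]{BK}. The geometry $F^4=({\rm SL}(2,\RR)\ltimes\RR^2)/{\rm SO}(2)$ of \cite{Wa} is a contractible homogeneous K\"ahler manifold which is not a Riemannian product. We use the results of \cite{BK} only in the product case.
\end{remark}

\section{Zeros of twisted one-forms}\label{sec:zeros}

Let $X$ be a projective manifold of dimension $n$. Let $\Delta$ be a simple normal crossing divisor, possibly empty, and let $P$ be a nef line bundle. Fix a non-zero section
\[
\alpha\in H^0\big(X,\Omega^1_X(\log\Delta)\otimes P\big).
\]
Its coefficients in local frames generate an ideal sheaf $\fa\subset\cO_X$. Choose a birational morphism $\mu:Z\to X$ from a projective manifold such that $\fa\cdot\cO_Z=\cO_Z(-E)$ for an effective divisor $E$.

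\subsection{The order of vanishing of pluricanonical forms}
The next statement makes no assumption on the dimension of the zero set.

\begin{pro}\label{pro:notbig}
The divisor $\mu^*(K_X+\Delta)-nE$ is not big.
\end{pro}

For $\fa=\cO_X$ and trivial $P$ this is the theorem of \cite{PS} and \cite{We} in the case of general type. The use of the Koszul complex of $\alpha$ goes back to \cite{Zh}. The idea of mapping it to a complex to which Hodge theory applies is that of Viehweg and Zuo \cite{VZ}; compare \cite{PS,Vi}. What we add is to make the complex exact by twisting along $E$, and to keep track of the cost.

\begin{proof}
Suppose that $B=\mu^*(K_X+\Delta)-nE$ is big. We may replace $Z$ by any higher birational model, pulling back $E$ and $B$. By Kodaira's lemma and resolution of singularities we can then arrange that
\[
B\sim_\QQ A+G .
\]
Here $A$ is an ample $\QQ$-divisor and $G$ is an effective $\QQ$-divisor. Moreover, the support of $G$ and $\mu^{-1}(\Delta)$ lie in a reduced simple normal crossing divisor $\Sigma$.

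Put $L=B-\lfloor G\rfloor$ and $F=G-\lfloor G\rfloor$. We write $P$ also for $\mu^*P$. For $l\ge0$ the divisor $L+lP-F\sim_\QQ A+lP$ is ample. Define
\[
\cT^j=\Omega^j_Z(\log\Sigma)\otimes L^{-1}\otimes P^{\,j-n},\qquad 0\le j\le n .
\]
Theorem \ref{thm:vanishing} gives
\begin{equation}\label{eq:van}
H^q(Z,\cT^j)=0\qquad\text{for } j+q<n .
\end{equation}
Wedge product with $\mu^*\alpha$ makes $\cT^\bullet$ a complex of $\cO_Z$-modules.

Now let $\cE=\mu^*\Omega^1_X(\log\Delta)$. It is a locally free subsheaf of $\Omega^1_Z(\log\Sigma)$ of rank $n$, and $\cO_Z(B)=\det\cE\otimes\cO_Z(-nE)$. By the definition of $E$, the form $\mu^*\alpha$ is a \emph{nowhere vanishing} section of $\cE\otimes P(-E)$. Hence its Koszul complex
\[
\cC^j=\Lambda^j\cE\otimes(\det\cE)^{-1}\otimes\big(P(-E)\big)^{j-n},\qquad 0\le j\le n,
\]
is exact, and $\cC^n=\cO_Z$. Since $E$ and $\lfloor G\rfloor$ are effective,
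\[
\cC^j=\Lambda^j\cE\otimes\cO_Z(-B-jE)\otimes P^{\,j-n}\ \subset\ \Lambda^j\cE\otimes L^{-1}\otimes P^{\,j-n}\ \subset\ \cT^j .
\]
In both complexes the differential is wedge product with $\mu^*\alpha$. So $\cC^\bullet$ is a subcomplex of $\cT^\bullet$. The inclusions of the top terms give a commutative diagram of hypercohomology groups
\[
\begin{array}{ccc}
H^0(Z,\cC^n)&\longrightarrow&\HH^n(Z,\cC^\bullet)\\
\downarrow&&\downarrow\\
H^0(Z,\cT^n)&\longrightarrow&\HH^n(Z,\cT^\bullet).
\end{array}
\]
The left arrow is injective. The kernel of the bottom arrow is the image of $\HH^{n-1}(Z,\cT^{<n})$, where $\cT^{<n}=\cT^\bullet/\cT^n[-n]$. This group vanishes by \eqref{eq:van}, so the bottom arrow is injective too.

It follows that $H^0(Z,\cC^n)=\CC$ injects into $\HH^n(Z,\cC^\bullet)$. But this group is zero, because $\cC^\bullet$ is exact. This is a contradiction.
\end{proof}

\subsection{Isolated zeros}

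\begin{proof}[Proof of Theorem \ref{thm:forms}]
We first prove \eqref{eq:twisted}. Suppose that $\alpha$ has finitely many zeros. Then the length $\ell$ of $\cO_X/\fa$ equals $c_n(\Omega^1_X(\log\Delta)\otimes P)$.

At each zero, $\fa$ is generated by a regular sequence of length $n$. So $\fa^i/\fa^{i+1}$ is free over $\cO_X/\fa$ of rank $\binom{i+n-1}{n-1}$, and $\cO_X/\fa^s$ has length $\binom{s+n-1}{n}\ell$. Sections of $\cO_X(m(K_X+\Delta))\otimes\fa^{nm}$ pull back to sections of $mB$, where $B=\mu^*(K_X+\Delta)-nE$. Therefore
\[
h^0(Z,mB)\ \ge\ h^0\big(X,m(K_X+\Delta)\big)-\binom{nm+n-1}{n}\,\ell .
\]
Dividing by $m^n/n!$ gives $\vol(B)\ge\vol(K_X+\Delta)-n^n\ell$. By Proposition \ref{pro:notbig}, $\vol(B)=0$. This proves \eqref{eq:twisted}.

Now let $X$ be compact K\"ahler, with a holomorphic one-form having finitely many zeros. Then $\bchi(X)$ is the length of the zero scheme, so $\bchi(X)\ge0$. If $\vol(K_X)=0$, there is nothing more to show. Otherwise $X$ is projective, and \eqref{eq:main} is the case of \eqref{eq:twisted} with $\Delta$ empty and $P$ trivial.
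\end{proof}

\section{Chern numbers and variations of Hodge structure}\label{sec:hodge}

To apply \eqref{eq:twisted} with non-trivial $P$, we have to bound the numbers $c_{n-j}(\Omega^1_X)\,c_1(P)^j$ by $\bchi(X)$. In this section $f:X\to T\times(Q\backslash D)$ is as in case (b) of Theorem \ref{thm:finite}, and $N=\dim D\ge1$. We write $c_j=c_j(\Omega^1_X)$, and we denote by $\kappa$ the pullback to $X$ of $c_1(K_{Q\backslash D})$.

\subsection{Positivity of the graded Euler characteristics}
The next lemma is Gromov's vanishing argument \cite{Gr}. We use it with coefficients, as in \cite{Ey}, and for primitives of linear growth, as in \cite{CX,JZ}.

\begin{lemma}\label{lem:L2}
Let $V$ be a polarized complex variation of Hodge structure on $X$, with Hodge bundles $E^a=F^a/F^{a+1}$. Then for every $p$,
\[
h_p(V):=(-1)^n\sum_j(-1)^j\chi\big(X,\Omega^j_X\otimes E^{p-j}\big)\ \ge\ 0 .
\]
\end{lemma}

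\begin{proof}
Give $X$ the K\"ahler form $\omega$ of Lemma \ref{lem:kahler}. Let $\tilde X$ be the universal cover, and $r$ the distance from a base point. The universal cover of the target has nonpositive curvature, so its K\"ahler form has a primitive of linear growth \cite{CX,JZ}. The lift of $f$ is Lipschitz. Hence on $\tilde X$
\[
\omega=d\eta,\qquad |\eta|\le C(1+r).
\]

Let $\nabla$ be the flat connection of $V$. Let $\nabla''=\bar\partial+\theta$, where $\theta:E^a\to\Omega^1_X\otimes E^{a-1}$ is the Higgs field. With respect to the Hodge metric, the Laplacians satisfy $\Box_\nabla=2\Box_{\nabla''}$, and they commute with $\omega\wedge$ and with its adjoint $\Lambda$ \cite[\S2]{Si}. As $\tilde X$ is complete, $L^2$ harmonic forms are annihilated by $\nabla$ and $\nabla^*$.

Let $u$ be a $V$-valued $L^2$ harmonic form of degree less than $n$. Then $w=\omega\wedge u$ is $L^2$ and harmonic, and $w=\nabla(\eta\wedge u)$. Choose Lipschitz cutoffs $\rho_R\ge0$ with $\rho_R=1$ for $r\le R$, $\rho_R=0$ for $r\ge2R$ and $|d\rho_R|\le1/R$. Since $\nabla^*w=0$, for $R\ge1$ we get
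\[
\int\rho_R|w|^2=\big\langle\nabla^*(\rho_Rw),\,\eta\wedge u\big\rangle\le C'\int_{R\le r\le2R}|u|^2 .
\]
The right side tends to zero as $R\to\infty$. So $w=0$, and therefore $u=0$. In degree $m>n$ the operator $\Lambda^{m-n}$ is injective and lands in degree less than $n$. Thus $L^2$ harmonic forms occur only in degree $n$.

For fixed $p$, the $(j,q)$-forms with values in $E^{p-j}$ make up an elliptic complex under $\nabla''$, graded by $j+q$. Its index on $X$ is $(-1)^nh_p(V)$. By Atiyah's $L^2$ index theorem \cite{At}, $h_p(V)$ is the von Neumann dimension of the space of its $L^2$ harmonic forms of degree $n$ on $\tilde X$.
\end{proof}

\subsection{A limit over tensor powers}
The numbers $h_p(V)$ are non-negative, and their sum is $\bchi(X)$ times the rank of $V$. We apply this to high tensor powers and pass to the limit, as in the proof of the central limit theorem.

\begin{pro}\label{pro:chern}
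We have $\bchi(X)\ge0$, and for all $t\ge0$
\begin{equation}\label{eq:poly}
\Big|\sum_{j=0}^n\frac{(-t)^j}{j!}\,c_{n-j}\,\kappa^j\Big|\ \le\ e^{Nt/2}\,\bchi(X).
\end{equation}
In particular, $|c_{n-j}\,\kappa^j|\le C_1(n,N)\,\bchi(X)$ for $0\le j\le n$.
\end{pro}

\begin{proof}
The adjoint representation of $\Aut(D)$ defines a polarized variation of Hodge structure on $Q\backslash D$, see \cite{Zu}. Its Hodge bundles are the cotangent bundle $E^1$, a bundle $E^0$, and the tangent bundle $E^{-1}$. Let $V$ be its pullback to $X$, and let $d$ be the rank of $V$. Since $V$ is flat, $\sum_a\ch(E^a)=d$ in real cohomology.

For $m\ge1$ consider the Laurent polynomial
\[
\Phi_m(y)=\sum_ph_p(V^{\otimes m})\,y^p .
\]
Let $x_1,\dots,x_n$ be the Chern roots of $\Omega^1_X$. The Todd class of $X$ is $\prod x_i/(e^{x_i}-1)$, so the Riemann--Roch theorem gives
\begin{equation}\label{eq:RR}
\Phi_m(y)=\int_X\ \prod_{i=1}^n\frac{x_i\,(y\,e^{x_i}-1)}{e^{x_i}-1}\cdot\Big(\sum_ay^a\ch(E^a)\Big)^m .
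\end{equation}
In particular, $\Phi_m(1)=d^m\bchi(X)$. By Lemma \ref{lem:L2} the coefficients of $\Phi_m$ are non-negative. Hence $\bchi(X)\ge0$, and
\begin{equation}\label{eq:circle}
|\Phi_m(y)|\le d^m\,\bchi(X)\qquad\text{for }|y|=1 .
\end{equation}

Write $y=e^s$ with $s\ne0$. Multiplying every class of degree $2l$ by $s^l$ multiplies the integral in \eqref{eq:RR} by $s^n$. Therefore
\[
\Phi_m(e^s)=\int_X\ \prod_{i=1}^n\frac{x_i\,(e^{s(1+x_i)}-1)}{e^{sx_i}-1}\cdot z(s)^m,\qquad
z(s)=\sum_{a,l}e^{sa}s^l\ch_l(E^a).
\]
As $s\to0$, the product over $i$ tends to $\prod(1+x_i)=1+c_1+\dots+c_n$. The bundles $E^{\pm1}$ have rank $N$ and first Chern class $\pm\kappa$. Together with $\sum_a\ch(E^a)=d$, this yields
\[
z(s)=d+s^2(N+2\kappa)+O(s^3).
\]

Now fix $t>0$ and take $s=i\sqrt{td/(2m)}$. In the finite-dimensional commutative algebra $H^{\rm even}(X,\CC)$ we have
\[
\Big(\frac{z(s)}{d}\Big)^m=\Big(1-\frac{t(N+2\kappa)}{2m}+O(m^{-3/2})\Big)^m\ \longrightarrow\ e^{-Nt/2}\,e^{-t\kappa}
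\]
as $m\to\infty$. Since $|e^s|=1$, the inequality \eqref{eq:circle} applies, and its limit is \eqref{eq:poly}. The case $t=0$ is trivial.

Finally, the coefficients of a polynomial of degree at most $n$ are bounded by its maximum on $[0,1]$, times a constant depending only on $n$. This gives the last assertion.
\end{proof}

\section{Manifolds over locally homogeneous aspherical spaces}\label{sec:finite}

\subsection{Automorphic one-forms}
We need twisted one-forms of a weight which does not depend on the group. Poincar\'e series provide them on finite coverings.

\begin{lemma}\label{lem:poincare}
Let $Q\le\Aut(D)$ be finitely generated, discrete and torsion-free, and let $S\subset Q\backslash D$ be compact. There is a finite covering $U\to Q\backslash D$ such that the bundles $K_U^{4}$ and $\Omega^1_U\otimes K_U^{4}$ are generated, along the preimage of $S$, by finitely many global sections.
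\end{lemma}

\begin{proof}
Realize $D$ as a bounded domain in $\CC^N$, and let $J_\gamma$ be the Jacobian determinant of $\gamma$. The series $\sum_{\gamma\in Q}|J_\gamma|^2$ converges locally uniformly \cite[Chapter 5]{Ko}. The group $Q$ is finitely generated and linear. So it has a decreasing sequence of normal subgroups $Q_i$ of finite index with trivial intersection.

Let $\phi_0=1$, and let $\phi_1,\dots,\phi_N$ be the coordinate functions. The series
\[
\sigma_{i,j}=\sum_{\gamma\in Q_i}(\phi_j\circ\gamma)\,J_\gamma^2
\]
define sections of $K^2$ on $U_i=Q_i\backslash D$. As $i\to\infty$, they converge to $\phi_j$ locally uniformly on $D$, together with their derivatives.

Choose a compact set $\tilde S\subset D$ which maps onto $S$. For large $i$, the section $\sigma_{i,0}^2$ of $K^4$ has no zero on $\tilde S$, and the sections
\[
\sigma_{i,0}\,d\sigma_{i,j}-\sigma_{i,j}\,d\sigma_{i,0},\qquad 1\le j\le N,
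\]
of $\Omega^1\otimes K^4$ form a frame there. Their translates under the finite group $Q/Q_i$ generate the two bundles along the whole preimage of $S$ in $U=U_i$.
\end{proof}

\subsection{The volume bound}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
By Lemma \ref{lem:reduce}, after passing to a finite covering of $X$ we are in case (b). By Lemma \ref{lem:kahler}, $X$ is K\"ahler.

If $N=0$, the cotangent bundle of $Y=T$ is trivial. Lemma \ref{lem:isolated} then gives a holomorphic one-form on $X$ with finitely many zeros, and \eqref{eq:main} applies.

Let $N\ge1$. By Proposition \ref{pro:chern}, $\bchi(X)\ge0$. So we may assume that $\vol(K_X)>0$, and then $X$ is projective. Replace $Q$ by the image of $\pi_1(X)$, which is finitely generated, and lift $f$ accordingly. Apply Lemma \ref{lem:poincare} to the image of $X$ in $Q\backslash D$. After a further finite covering of $X$ we obtain a map with finite fibers
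\[
f:X\to T\times U .
\]
Let $P$ be the pullback of $K_U^4$ to $T\times U$. Both $P$ and $\Omega^1_{T\times U}\otimes P$ are generated along $f(X)$ by finitely many global sections. In particular, $f^*P$ is nef. By Lemma \ref{lem:isolated}, some section of $\Omega^1_X\otimes f^*P$ has finitely many zeros.

Theorem \ref{thm:forms} and Proposition \ref{pro:chern} now give
\begin{align*}
\vol(K_X)&\le n^n\,c_n(\Omega^1_X\otimes f^*P)=n^n\sum_{j=0}^n4^j\,c_{n-j}\,\kappa^j\\
&\le n^n\,4^{n+1}\,C_1(n,N)\,\b\chi(X).\qedhere
\end{align*}
\end{proof}

\subsection{Finiteness}

\begin{lemma}\label{lem:bounded}
Fix $n$ and $v$. The projective $n$-folds which contain no rational curve and satisfy $0<\vol(K_X)\le v$ form finitely many deformation families.
\end{lemma}

\begin{proof}
Write $K_X\sim_\QQ A+G$ with $A$ ample and $G$ effective. For small rational $\varepsilon>0$ the pair $(X,\varepsilon G)$ is klt. Since there are no rational curves, $K_X+\varepsilon G$ is nef by the cone theorem \cite{KM}. Hence $(1+\varepsilon)K_X\sim_\QQ(K_X+\varepsilon G)+\varepsilon A$ is ample.

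By \cite{De}, $mK_X$ is very ample for some $m$ depending only on $n$. So $X$ embeds in a projective space of dimension $2n+1$ with degree at most $m^nv$. Such submanifolds form finitely many families.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
Part (1) is immediate from Theorem \ref{thm:finite}. A holomorphic map $\mathbb P^1\to Y$ lifts to the universal cover, and so is constant. Hence $X$ contains no rational curve, and (2) follows from Theorem \ref{thm:finite} and Lemma \ref{lem:bounded}.

If $f$ is an immersion, then $\Omega^1_X$ is a quotient of $f^*\Omega^1_Y$. The latter is Griffiths semipositive, so $\Omega^1_X$ is nef. Thus $\vol(K_X)=K_X^n$, and $c_n(\Omega^1_X)\le K_X^n$ by \cite[Corollary 2.6]{DPS}. This proves (3).
\end{proof}

\section{Aspherical K\"ahler and Sasaki manifolds}\label{sec:aspherical}

\subsection{Fundamental groups with property (H)}

\begin{lemma}\label{lem:albanese}
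Let $X$ be a compact aspherical K\"ahler manifold whose fundamental group has property {\rm(H)}. Then the Albanese map of some finite covering of $X$ has finite fibers.
\end{lemma}

\begin{proof}
Fix $x\in X$. For a finite Galois covering $X_1\to X$ and a point $x_1$ over $x$, let $\delta(X_1,x)$ be the dimension at $x_1$ of the Albanese fiber through $x_1$. It does not depend on the choice of $x_1$. If $X_2$ covers $X_1$, the Albanese fibers of $X_2$ map into those of $X_1$. So $\delta$ does not increase under further coverings.

Suppose that $\delta=\delta(X_1,x)>0$. Let $F$ be a component of dimension $\delta$ of the fiber through $x_1$, and let $\hat F\to F$ be a resolution. The $\delta$-th power of a K\"ahler form has positive integral over $\hat F$, so $\hat F\to X_1$ is not null-homotopic. As $X_1$ is aspherical, the image of $\pi_1(\hat F)$ contains an element $\gamma\ne1$.

By (H) there is a finite Galois covering $X_2\to X$, dominating $X_1$, in which a power of $\gamma$ lifts to a loop that is non-zero in $H_1(X_2,\QQ)$. The Albanese map is injective on rational $H_1$. So it is non-constant on one irreducible component of the preimage of $F$. It is then non-constant on all of them, since the deck group over $X_1$ permutes them transitively. Treating the finitely many $F$ simultaneously, we obtain $\delta(X_2,x)<\delta$.

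By induction, $\delta(X',x)=0$ for some finite Galois covering $X'$. By semicontinuity of fiber dimension, this holds on a neighborhood of $x$. Finitely many such neighborhoods cover $X$, and a common Galois covering has the required property.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:aspherical}]
The inequality follows from Lemma \ref{lem:albanese} and the case $N=0$ of Theorem \ref{thm:finite}. An aspherical K\"ahler manifold contains no rational curve, so Lemma \ref{lem:bounded} gives the finiteness.
\end{proof}

\subsection{Sasaki immersions}

\begin{proof}[Proof of Corollary \ref{cor:sasaki}]
Let $\iota:M\to M_0$ be the immersion. By \cite[Corollary 1 and Remark 1.1]{BK}, a finite covering of $M_0$ is a principal circle bundle over a compact manifold $Y$ as in \eqref{eq:model}, and the circle action is the Reeb flow. Both $v$ and $\bchi_B$ are multiplied by the degree under finite coverings. So we may assume that $M_0$ itself is such a bundle. Let $\tau$ be the period of its Reeb flow.

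The map $\iota$ intertwines the Reeb flows and has finite fibers. Hence every orbit of the Reeb flow $\varphi_t$ of $M$ is closed. If $\varphi_t(x)=x$, then $t\in\tau\ZZ$, and so $\iota\circ\varphi_t=\iota$. Since $\iota$ is locally injective, $\varphi_t$ is the identity near $x$. Being an isometry, it is the identity on $M$.

Thus the Reeb flow of $M$ is a free circle action, of period $\tau'$ say. The quotient $X=M/S^1$ is a compact K\"ahler manifold, and $\iota$ induces a holomorphic immersion $X\to Y$. Integration over the fibers gives
\[
v(M)=\tau'\,K_X^n,\qquad \bchi_B(M)=\tau'\,\bchi(X).
\]
The assertion now follows from Corollary \ref{cor:finite}(3). For Heisenberg manifolds, $D$ is a point.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Ball quotients}\label{sec:ball}
In every dimension $n$ there are compact quotients $X$ of the unit ball whose Albanese map is an immersion. Suitable finite covers of arithmetic quotients of the simplest type have this property \cite{LP}. By Lemma \ref{lem:isolated}, such an $X$ carries a holomorphic one-form with finitely many zeros. Proportionality with $\mathbb P^n$ gives
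\[
\frac{\vol(K_X)}{\bchi(X)}=\frac{(n+1)^n}{n+1}=(n+1)^{n-1}\ \ge\ \frac{n^n}{n}.
\]
So the best constant in \eqref{eq:main} lies between $(n+1)^{n-1}$ and $n^n$.

\subsection{Generically finite maps}
Let $X_0$ be a product of three curves of genus at least two. Blowing up a point preserves the volume and lowers $\bchi$ by $2$. After blowing up $\bchi(X_0)/2$ points we obtain a threefold of general type with $\bchi=0$, whose Albanese map is birational onto its image. Hence ``finite'' cannot be weakened to ``generically finite'' in Theorem \ref{thm:finite}. For the same reason, the hypothesis on the zeros in Theorem \ref{thm:forms} cannot be dropped.

\subsection{Very affine manifolds}
Let $U\subset(\CC^*)^m$ be a closed smooth subvariety of dimension $n$, for instance the complement of an essential hyperplane arrangement. Write $U=X\setminus\Delta$ with $X$ smooth and projective and $\Delta$ a simple normal crossing divisor. Consider $\alpha=\sum\lambda_j\,dz_j/z_j$ with general coefficients.

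Through each point of $\Delta$ passes a component along which some $z_j$ has a zero or a pole, because $U$ is closed in the torus. The residue of $\alpha$ along this component is non-zero. So $\alpha$ has no zero on $\Delta$ as a logarithmic form. On $U$ it has finitely many zeros, by Bertini's theorem. Their number is $(-1)^n\chi(U)$, the maximum likelihood degree of $U$ \cite{Hu}. Therefore \eqref{eq:twisted} gives
\[
\vol(K_X+\Delta)\ \le\ n^n\,(-1)^n\chi(U).
\]

\end{document}
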